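\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\graph{{\mathcal G}}
\def\field{{\mathbb F}}
\def\kernel{{\mathcal K}}
\def\gauge{{\mathcal Z}}
\def\torus{{\mathbb T}}
\def\ch{{\rm ch}}
\def\sh{{\rm sh}}
\def\hgt{{\rm ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\bf Dirichlet to Neumann Maps Determine \\ Quantum Graphs with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet to Neumann map is shown to determine the shape, the edge lengths, and an integrable potential for a large class of quantum graphs with arbitrarily many cycles. Two boundary vertices can suffice. The hypotheses are a connectivity condition and explicit generic conditions on the lengths, weights, and potential. The potential is also determined on a class of infinite graphs.
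\end{abstract}

2020 Mathematics Subject Classification 34B45, 34A55

\section{Introduction}

By the theorems of Borg, Levinson and Marchenko, a potential on an interval is determined by boundary measurements made at all frequencies. On a quantum graph these measurements form the Dirichlet to Neumann map. For finite trees the inverse problem has been solved by several methods \cite{AK,Belishev,BW,Yurko05}, which work inward from the leaves. Carlson \cite{Carlson} constructed Dirichlet to Neumann maps for infinite graphs, with cycles allowed. His motivation included Calder\'on's problem and the results for trees, but he did not treat the recovery of the potential.

Cycles stop the inward progress, since waves from several unknown edges arrive at the boundary together. Graphs with one cycle are treated by Kurasov \cite{Kurasov09} under a nonresonance condition, and a ring with two leads by Avdonin and Edward \cite{AE}. Results for many cycles use additional spectra obtained by cutting the graph \cite{Yurko10}, variable magnetic fluxes \cite{Kurasov24}, or lattice-like graphs with large boundaries \cite{Ando,Blasten}. When there is no potential, it is known that a graph with rationally independent edge lengths can be recovered from spectral or scattering data \cite{GS,KS,KN}.

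This paper proves a Borg--Levinson theorem with no restriction on the number of cycles and no interior data. Suppose that every edge lies on a path between two boundary vertices, that the lengths are rationally independent, and that no two edges share a Dirichlet eigenvalue. Under one further condition on the vertices, the Dirichlet to Neumann map determines the graph, its lengths and weights, and the potential (Theorem \ref{main}). The potential is only assumed to be integrable, and nothing about it is known in advance. For example, take any $2$-connected cubic graph and attach leads at the midpoints of two edges. A $2\times 2$ matrix function then determines the potential on every edge.

The further condition is that the edges at a vertex cannot be split into two groups of equal weight. On any graph it holds for all weights outside finitely many hyperplanes. For the standard vertex conditions it says that the degrees are odd, as in a bifurcating network. Standard conditions at vertices of even degree are not covered. Vertices balanced in a similar sense are also exceptional in the theory of resonances \cite{DP}.

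The second section introduces transfer matrices, a group of gauge transformations which leave the boundary data unchanged, and a height for spaces of infinitesimal variations. As in \cite{KSarnak}, the exponentials of the edge lengths are treated as independent variables. The height is modeled on Schmidt's \cite{Schmidt}.

The third section shows that two potentials with the same data are gauge equivalent unless the linearized problem has large solution spaces of arbitrarily small height. The argument combines limit operators \cite{RRS} with a boundary versus volume count like that of \cite{DS}. The fourth section shows that no such spaces exist. Its main tool is a convexity theorem, applied to an extremal subspace of the kind used in \cite{FW}. The final section proves the uniqueness theorems, including one for the Dirichlet to Neumann function of \cite{Carlson} on infinite graphs with finitely many cycles.

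\section{Foundations}

This section states the hypotheses, expresses the boundary data through transfer matrices, and linearizes that expression at the zero potential.

\subsection{Networks}

A {\it network} $\graph$ is a finite connected graph, without loops or multiple edges, whose $N$ edges have lengths $l_e>0$ and weights $\omega_e>0$. Write $l=(l_e)$. The boundary $\partial\graph$ consists of the vertices of degree one, and the other vertices are interior. The network is {\it admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] There is an interior vertex, all interior vertices have degree at least $3$, and every edge lies on a simple path joining two boundary vertices.
\item[(A2)] The lengths are linearly independent over $\mathbb Q$.
\item[(A3)] $\kappa_v(\sigma)=\sum_{e\sim v}\sigma_e\omega_e\ne0$ for every vertex $v$ and all signs $\sigma_e=\pm1$.
\end{itemize}
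All networks below are admissible.

For a real integrable potential $q$, consider continuous solutions of
\[-\psi''+q\psi=\lambda\psi,\qquad \sum_{e\sim v}\omega_e\psi_e'(v)=0\quad (v\notin\partial\graph),\]
with derivatives taken into the edges. The standard conditions have $\omega_e=1$. The Dirichlet to Neumann map $\Lambda(\lambda)$ sends the boundary values of $\psi$ to the numbers $-\omega_e\psi_e'(a)$, $a\in\partial\graph$.

Orient each edge. Let $(c_e,c_e')$ and $(s_e,s_e')$ be the terminal Cauchy data of the solutions on $e$ with initial data $(1,0)$ and $(0,1)$. The zeros of $s_e(\lambda)$ are the Dirichlet eigenvalues of $e$. Call $q$ {\it nonresonant} if no two edges have a common Dirichlet eigenvalue. By (A2) the zero potential is nonresonant. Any potential becomes nonresonant when constants $t_e$ are added on the edges, provided $(t_e)$ avoids countably many hyperplanes.

Let $M(\lambda)$ be the matrix, indexed by the vertices, obtained by adding the blocks
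\[\frac{\omega_e}{s_e}\begin{pmatrix}-c_e&1\\1&-s_e'\end{pmatrix}\]
placed at the endpoints of the edges. Its Schur complement on $\partial\graph$ is $-\Lambda$. Near a zero $\lambda_0$ of $s_e$ the block of $e$ has the form
\begin{equation}\label{residue}
\omega_e\,xx^T/(\lambda_0-\lambda)+O(1),
\end{equation}
where $x\in\mathbb R^2$ lists the inward derivatives of the normalized Dirichlet eigenfunction. Both entries of $x$ are nonzero. In particular $M_{vv}$ has a pole at $\lambda_0$ exactly when $s_e(\lambda_0)=0$ for some $e\sim v$.

\subsection{Transfer matrices}

With $\lambda=k^2$, put
\[T_e(k)=\begin{pmatrix}c_e&iks_e\\ c_e'/(ik)&s_e'\end{pmatrix}\in SL_2(\mathbb C).\]
The entries of $kT_e(k)$ are entire, and are bounded by $C(1+|k|)\exp(l_e|{\rm Im}\,k|)$. For independent variables $z=(z_e)$, define
\[T^0_e(z)=\begin{pmatrix}\ch_e&\sh_e\\ \sh_e&\ch_e\end{pmatrix},\qquad
\ch_e=\frac{z_e+z_e^{-1}}2,\quad \sh_e=\frac{z_e-z_e^{-1}}2 .\]
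When $k=x+i$, the point $\exp(ikl)=(\exp(ikl_e))$ lies on the torus $\torus=\{|z_e|=\exp(-l_e)\}$. The usual asymptotics \cite{Marchenko} give
\begin{equation}\label{asym}
T(k)=T^0(\exp(ikl))+o(1),\qquad k=x+i,\quad x\to+\infty .
\end{equation}

For any family $T$ of matrices $T_e=\left(\begin{smallmatrix}A_e&B_e\\C_e&D_e\end{smallmatrix}\right)$ with $B_e\neq0$, let $L(T)$ be the sum of the blocks
\[L_e=\frac{\omega_e}{B_e}\begin{pmatrix}-A_e&1\\1&-D_e\end{pmatrix}.\]
Let $G=L^{-1}$, and let $G_\partial$ be its boundary block. Then $L(T(k))=M/(ik)$, so $G_\partial(T(k))=-ik\Lambda^{-1}$. At $T^0(z)$,
\[L_e=\frac{\omega_e}{1-z_e^2}\begin{pmatrix}1+z_e^2&-2z_e\\-2z_e&1+z_e^2\end{pmatrix}.\]
This has positive definite real part if $|z_e|<1$, so $L(T^0(z))$ is invertible on $\torus$.

A {\it gauge transformation} is given by numbers $g_v\ne0$ and $\eta_{v,e}$, $e\sim v$, with $\sum_e\omega_e\eta_{v,e}=0$ at every vertex and $g=1$ on $\partial\graph$. On an edge from $u$ to $v$ it acts by
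\begin{equation}\label{action}
T_e\mapsto\begin{pmatrix}1/g_v&0\\-\eta_{v,e}/g_v&g_v\end{pmatrix}T_e
\begin{pmatrix}g_u&0\\-\eta_{u,e}/g_u&1/g_u\end{pmatrix}.
\end{equation}
Regarding $g$ as a diagonal matrix, this replaces $L_e$ by $gL_eg+\omega_e\,{\rm diag}(\eta_{u,e},\eta_{v,e})$. Thus $L$ becomes $gLg$, and $G_\partial$ is unchanged. These transformations form a group of dimension
\[d=\sum_{v\notin\partial\graph}\deg v .\]

\subsection{Variations and heights}

Let $R=\mathbb C[z_1^{\pm1},\dots,z_N^{\pm1}]$, with fraction field $\field$. A {\it variation} $\xi=(\delta T_e)$ is a tangent vector to $SL_2^N$ at $T^0(z)$ with entries in $\field$. The symbol $\delta$ denotes differentiation along $\xi$. On an edge from $u$ to $v$, write
\[\delta T_e=H_e\begin{pmatrix}\sh_e&\ch_e\\ \ch_e&\sh_e\end{pmatrix}
+\frac{X_{e,u}}2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}
+\frac{X_{e,v}}2\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.\]
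The coordinates $H,X$ identify the variations with $\field^{3N}$. They lie in $R$ exactly when the entries of all $\delta T_e$ do. Differentiating $L_e$ gives
\begin{equation}\label{ab}
\begin{split}
\alpha_{e,u}&:=\frac{\delta(L_e)_{uu}}{\omega_e}
=\frac{2(z_eX_{e,u}+z_e^3X_{e,v}+2z_e^2H_e)}{(1-z_e^2)^2},\\
\beta_e&:=\frac{\delta(L_e)_{uv}}{(L_e)_{uv}}
=\frac{z_eX_{e,u}+z_eX_{e,v}+(1+z_e^2)H_e}{1-z_e^2},
\end{split}
\end{equation}
and $\alpha_{e,v}$ is obtained by exchanging $u$ and $v$. Define
\[\kernel=\{\xi\in\field^{3N}\ |\ \delta G_\partial=0\}.\]

For $w\in\mathbb R^N$ and $f=\sum f_nz^n\in R$, let $|f|_w=\max\{\exp(n\cdot w)\ |\ f_n\ne0\}$. This extends to a multiplicative ultrametric absolute value on $\field$. The sum of the terms attaining the maximum is the {\it initial form} of $f$ at $w$. Initial forms multiply. For nonzero $f\in R$, the function $\log|f|_w$ is convex in $w$, and it is linear near any point where the initial form is a monomial.

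Give the coordinate $H_e$ the weight $1$, and $X_{e,u},X_{e,v}$ the weight $\exp(-|w_e|)$. Let $\|\xi\|_w$ be the largest weighted absolute value of a coordinate. Equivalently,
\[\|\xi\|_w=\max_e\ \exp(-|w_e|)\,|\delta T_e|_w ,\]
where the maximum is also taken over matrix entries. Exterior powers are normed in the same way, using products of the weights.

The infinitesimal gauge transformations span a subspace $\gauge\subset\kernel$. Its dimension is $d$, since $\beta_e=\delta g_u+\delta g_v$ determines $\delta g$ by connectivity, and then the $\alpha_{e,v}$ determine $\delta\eta$. By \eqref{action}, $\gauge$ has a basis $\zeta_1,\dots,\zeta_d\in R^{3N}$ with $\|\zeta_j\|_w\le1$ for all $w$.

Let $W\subset\field^{3N}$ be a subspace of dimension $r$. Choose a generator $p_W$ of $\bigwedge^rW$ whose coordinates lie in $R$ and have no common prime factor. It is unique up to a monomial factor. Define
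\[\nu_W(w)=\log\|p_W\|_w,\qquad \hgt(W)=\nu_W(l)+\nu_W(-l).\]
Since $|f|_l|f|_{-l}\ge1$ for nonzero $f\in R$, any generator $p$ with coordinates in $R$ satisfies
\begin{equation}\label{htbound}
\hgt(W)\le\log\|p\|_l+\log\|p\|_{-l}.
\end{equation}

A basis $\xi_j$ is orthonormal at $w$ if $\|\sum c_j\xi_j\|_w=\max|c_j|_w$ for $c_j\in\field$. The next lemma records two standard facts.

\begin{lem}\label{norms}
(i) Suppose $\|\xi\|_w=\max_i|\phi_i(\xi)|_w$ on $W$, for finitely many linear forms $\phi_i$. Then $\|p_W\|_w=\max_I|\phi_I(p_W)|_w$, where $\phi_I$ runs over the wedge products of $r$ of the forms. If $I$ attains the maximum, the basis dual to $\{\phi_i\}_{i\in I}$ is orthonormal at $w$.

(ii) $\hgt(W+W')+\hgt(W\cap W')\le\hgt(W)+\hgt(W')$.
\end{lem}

\begin{proof}
If $I$ attains the maximum, Cramer's rule expresses each $\phi_i|_W$ through the forms indexed by $I$, with coefficients of absolute value at most $1$. So the dual basis is orthonormal. Two orthonormal bases differ by a determinant of absolute value $1$. Comparison with the weighted coordinate forms proves (i).

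For (ii), write $p_{W\cap W'}=c$, $p_W=c\wedge x$ and $p_{W'}=c\wedge x'$. Extending an orthonormal basis of $W\cap W'$ to one of $\field^{3N}$ gives
\[\|c\wedge x\wedge x'\|\,\|c\|\le\|c\wedge x\|\,\|c\wedge x'\|.\]
This holds for the norms $\|\cdot\|_{\pm l}$, and also for the $\pi$-adic maximum norm of each prime $\pi$ of $R$. The latter cases show that $c\wedge x\wedge x'$ has coordinates in $R$. Now apply \eqref{htbound}.
\end{proof}

\section{From entire functions to polynomials}

The difference of two potentials with the same data satisfies the linearized equations approximately at high frequency. This section converts that approximate solution into an exact polynomial one, with almost no loss of exponential type.

\subsection{A transfer principle}

\begin{lem}\label{transfer}
Let $\mathcal A(z)$ be a matrix of rational functions whose denominators do not vanish on $\torus$. Let $F\not\equiv0$ be a vector of entire functions with
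\[|F_j(k)|\le C(1+|k|)^C\exp(\tau_j|{\rm Im}\,k|).\]
Suppose $|\mathcal A(\exp(ikl))F(k)|=o(|F(k)|)$ as $k=x+i$, $x\to+\infty$. Then for every $\epsilon>0$ there is a nonzero vector $P$ over $R$ with $\mathcal AP=0$ and $\log|P_j|_{\pm l}\le\tau_j+\epsilon$.
\end{lem}

\begin{proof}
Clear denominators, so that $\mathcal A=\sum\mathcal A_nz^n$. Multiplying $F$ by a power of $k^{-1}\sin(\epsilon'k)$ removes the polynomial growth, at the cost of an arbitrarily small increase in the $\tau_j$. So assume that $f(x)=F(x+i)$ satisfies $U(x)=\log|f(x)|\le0$ on $\mathbb R$.

The first step is to pass to a limit. A nonzero entire function of exponential type which is bounded on $\mathbb R$ has a convergent logarithmic integral \cite[Ch.~III]{Koosis}, so $\int|U|(1+x^2)^{-1}dx<\infty$. Hence there are $x_m\to\infty$ such that
\[b_m=1+|U(x_m)|,\qquad \delta_m=2b_m/x_m\]
satisfy $\delta_m\log x_m\to0$. Let $y_m$ maximize $U(y)-\delta_m|y-x_m|$. Then $|y_m-x_m|\le x_m/2$, and
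\[U(y_m+t)-U(y_m)\le\min(\delta_m|t|,b_m),\qquad t\in\mathbb R .\]
The Poisson integral of the right side, in either half plane, is $O(\delta_m\log x_m)$ on bounded sets. Applying the Poisson inequality to the bounded analytic functions $f_j(y_m+t)\exp(\pm i\tau_jt)$ gives
\[|f_j(y_m+t)|/|f(y_m)|\le\exp(\tau_j|{\rm Im}\,t|+o(1)),\]
locally uniformly for $t\in\mathbb C$.

Pass to a subsequence for which $f(y_m+t)/|f(y_m)|\to f^\infty(t)$ and $\exp(i(y_m+i)l)\to\theta\in\torus$. Then $|f^\infty(0)|=1$, and
\[\sum_n\mathcal A_n\theta^n\exp(it\,n\cdot l)f^\infty(t)=0 .\]
By the Paley--Wiener--Schwartz theorem, $f_j^\infty(t)=\langle\chi_j(s),\exp(its)\rangle$ for a distribution $\chi_j$ supported in $[-\tau_j,\tau_j]$. The equation becomes $\sum_n\mathcal A_n\theta^n\chi(s-n\cdot l)=0$.

The second step produces a solution with finite support. For $\varphi\in C_0^\infty(-\epsilon,\epsilon)$, put
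\[P_n=\theta^{-n}(\chi*\varphi)(n\cdot l),\qquad n\in\mathbb Z^N.\]
Then $\sum_n\mathcal A_nP_{m-n}=0$ for all $m\in\mathbb Z^N$, and the $j$-th component of $P_n$ vanishes unless $|n\cdot l|<\tau_j+\epsilon$.

Consider the box $\{n\ |\ \max_{i<N}|n_i|\le K\}$, and a boundary layer of this box whose fixed width exceeds the diameter of the support of $\mathcal A$. In the layer only $O(K^{N-2})$ components of the $P_n$ can be nonzero.

Choose $j$ with $\chi_j\ne0$, and let $s_0=\min{\rm supp}\,\chi_j$. For $|s-s_0|<\epsilon$, the functional $\varphi\mapsto(\chi_j*\varphi)(s)$ is a distribution on $(-\epsilon,\epsilon)$ whose support has maximum $s-s_0$. These functionals are therefore linearly independent. By (A2) the numbers $n\cdot l$ are distinct, and by Weyl's equidistribution theorem at least $cK^{N-1}$ points of the box satisfy $|n\cdot l-s_0|<\epsilon$, where $c>0$.

So for large $K$ some $\varphi$ gives a sequence $P_n$ which vanishes in the layer but not in the whole box. Setting it equal to zero outside the box preserves all the equations. Take $P=\sum P_nz^n$.
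\end{proof}

\subsection{Gauge fixing}

\begin{prop}\label{dichotomy}
Suppose potentials $q,\tilde q$ on the same network have $\Lambda=\tilde\Lambda$. Then at least one of the following holds.

(i) $\tilde M=gMg$, where $g$ is a diagonal matrix of meromorphic functions of $\lambda$, with $g=1$ on $\partial\graph$.

(ii) For every $\epsilon>0$ there is a subspace $W\subset\kernel$ of dimension $d+1$ with $\hgt(W)\le2\epsilon$.
\end{prop}

\begin{proof}
Fixing a gauge introduces denominators. To remove them, one gauge is used for each edge $e$.

By (A1), $\graph-e$ has a spanning forest with exactly one boundary vertex in each component. At each interior vertex $v$ select an incident edge $f(v)$, taking $f(v)=e$ if $e\sim v$. Given $T$ and $\hat T$, let $\Theta_e(T,\hat T)$ be the unique gauge transform of $\hat T$ which agrees with $T$ in
\begin{itemize}
\item the entries $B_f$, for $f$ in the forest, and
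\item the entries $(L_f)_{vv}$, for $v$ interior, $f\sim v$ and $f\ne f(v)$.
\end{itemize}
It depends only on the gauge orbit of $\hat T$, and $\Theta_e(T,T)=T$. The required $g_v$ are products of factors $(\hat B_f/B_f)^{\pm1}$. The required $\eta_{v,f}$ are polynomials in these factors and in $A_f/B_f$, $D_f/B_f$, $\hat A_f/\hat B_f$, $\hat D_f/\hat B_f$. Only edges $f\ne e$ occur in these ratios.

For a large integer $j$, the product $Q_e=\prod_{f\ne e}(B_f\hat B_f)^j$ therefore clears all denominators. Evaluate at $(T(k),\tilde T(k))$, and put
\[E_e=\Theta_e(T,\tilde T)-T,\qquad F_e=k^{j'}Q_eE_e .\]
For large $j'$ the functions $F_e$ are entire. The ratios above are homogeneous of degree zero in the entries belonging to each edge. So the part of $F_e$ belonging to an edge $f$ satisfies the growth bound of Lemma \ref{transfer} with type $\tau_e+l_f$, where $\tau_e=2j\sum_{f'\ne e}l_{f'}$.

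Fix an edge $e_1$, and write $E=E_{e_1}$. If $E\equiv0$, then (i) holds, with each $g_v$ a product of factors $(s_f/\tilde s_f)^{\pm1}$. Suppose $E\not\equiv0$. The matrices in $T+E$ have determinant one, and
\[G_\partial(T+E)=G_\partial(T),\qquad \Theta_e(T,T+E)=T+E_e .\]
On the line $k=x+i$, \eqref{asym} shows that $E\to0$ as $x\to+\infty$. All the maps involved are holomorphic near the compact set $T^0(\torus)$. Taylor's formula gives
\[{\det}'(E)=o(|E|),\qquad G_\partial'(E)=o(|E|),\qquad E_e-\Theta_e'(E)=o(|E|).\]
Here primes denote derivatives at $T^0(\exp(ikl))$, taken in the second argument for $\Theta_e$, and the determinant is applied edge by edge.

Let $Q_e^0=\prod_{f\ne e}\sh_f^{2j}$. Since $Q_e=Q_e^0(1+o(1))$, the same relations hold with $F_e/Q_e^0$ in place of $E_e$. Lemma \ref{transfer} applies to the combined vector $(F_e)$. It gives polynomial vectors $P_e$, not all zero, such that
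\[\xi=P_{e_1}/Q^0_{e_1}\in\kernel,\qquad P_e/Q_e^0=\Theta_e'(\xi),\qquad \|\xi\|_{\pm l}\le\exp\epsilon .\]
The map $\Theta_e'$ annihilates $\gauge$, and $\Theta_e'(\xi)-\xi\in\gauge$. Since $\xi=\Theta_{e_1}'(\xi)\ne0$, it follows that $\xi\notin\gauge$. Moreover, for every $e$,
\[p=\zeta_1\wedge\dots\wedge\zeta_d\wedge\xi=\zeta_1\wedge\dots\wedge\zeta_d\wedge P_e/Q_e^0 .\]
No prime divides all the $Q_e^0$, so $p$ has coordinates in $R$. By \eqref{htbound}, $W=\gauge+\field\xi$ has height at most $2\epsilon$.
\end{proof}

\section{Subspaces of small height}

This section excludes the second alternative of Proposition \ref{dichotomy}. The function $\nu_W$ is shown to be convex for every $W\subset\kernel$. A subspace of height zero then has $\nu_W$ linear, so information from the single direction $l$ becomes available in all directions. Different directions single out different paths in the graph, and these supply enough equations to bound $\dim W$.

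Throughout, $L$ and $G$ are evaluated at $T^0(z)$. An element $f\in\field$ is {\it small} at $w$ if $|f|_w<1$. A linear form $\phi$ is {\it small} if $|\phi(\xi)|_w<\|\xi\|_w$ for $\xi\ne0$, and {\it bounded} if $|\phi(\xi)|_w\le\|\xi\|_w$. Smallness is an open condition on $w$.

\subsection{Shortest paths}

Let $\graph'$ be either $\graph$ or $\graph-e$. In the first case put $L'=L$. In the second, obtain $L'$ from $L$ by replacing $L_e$ with the constant block $\omega_eI$.

\begin{lem}\label{walks}
Suppose the $w_f$, $f\in\graph'$, are linearly independent over $\mathbb Q$. Give $f$ the length $|w_f|$ and the sign $\sigma_f=-{\rm sgn}\,w_f$, and put $\sigma_e=1$ if $e$ was removed. Then $G'=(L')^{-1}$ exists, and $G'_{xx}-1/\kappa_x(\sigma)$ is small. If $\gamma$ is the shortest path in $\graph'$ from $x$ to $y$, then $|G'_{xy}|_w=\exp(-{\rm length}\,\gamma)$ and
\begin{equation}\label{path}
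\frac{\delta G'_{xy}}{G'_{xy}}=\sum_{f\in\gamma}\beta_f-\sum_{v\in\gamma}\frac{\delta L'_{vv}}{L'_{vv}}+\text{a small form},
\end{equation}
with every term bounded. If there is no such path, $G'_{xy}$ and $\delta G'_{xy}$ vanish.
\end{lem}

\begin{proof}
The difference $L'_{vv}-\kappa_v(\sigma)$ is small, so $|L'_{vv}|_w=1$ by (A3). The off-diagonal entry belonging to $f$ has absolute value $\exp(-|w_f|)$. The Neumann series about the diagonal converges, and expresses $G'_{xy}$ as a sum over walks from $x$ to $y$. A walk contributes, up to sign, the product of its off-diagonal entries divided by the product of its diagonal entries. By \eqref{ab} the logarithmic variation of each factor is a bounded form. The shortest walk is unique, and dominates both the series and its variation.
\end{proof}

\subsection{Convexity}\label{wall}

Fix an edge $e$ with endpoints $u,v$. Fix a point $w^0$ with $w^0_e=0$ whose other coordinates are linearly independent over $\mathbb Q$. In this subsection $z,H,X_u,X_v$ stand for $z_e,H_e,X_{e,u},X_{e,v}$. Let $\xi'$ be the part of $\xi$ belonging to $\graph'=\graph-e$, and let $\field'$ be the field of rational functions of the variables other than $z$.

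Call a prime $\pi$ of $R$ {\it active} if its initial form at $w^0$ is not a monomial. A nonzero polynomial free of $z$ has a monomial initial form, so nonzero elements of $\field'$ are units at every active prime. A linear form on $\kernel$ is {\it tame} if
\begin{itemize}
\item[(T1)] for each active $\pi$, it takes $\pi$-integral values on vectors of $\kernel$ with $\pi$-integral coordinates, and
\item[(T2)] it is bounded at every $w$ near $w^0$.
\end{itemize}
The form $H$ is tame. So are the coordinates of $\xi'$, once each $X_{f,x}$ is multiplied by the power $z_f^{\pm1}$ representing its weight. The forms $X_u,X_v$ have a weight which is not of this kind, and the goal is to replace them.

Define $2\times2$ matrices indexed by $u,v$,
\[Z=I+2\omega_e(L_e-\omega_eI)^{-1},\qquad \rho=2\omega_eG'|_{\{u,v\}}-I,\qquad Y=Z+\rho .\]
A computation using \eqref{ab} gives
\[Z=-\frac1z\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
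\delta Z=-\frac1z\begin{pmatrix}X_v&-H\\-H&X_u\end{pmatrix}.\]
By Lemma \ref{walks}, $\rho-{\rm diag}(r_u,r_v)$ is small at $w^0$, where $r_x=2\omega_e/\kappa_x(\sigma)-1$. Changing the sign $\sigma_e$ in (A3) shows that $r_u,r_v\ne0$. Up to small terms, $Y^{-1}$ equals
\begin{equation}\label{Yinv}
-\frac1\Delta\begin{pmatrix}r_vz^2&z\\z&r_uz^2\end{pmatrix},\qquad \Delta=1-r_ur_vz^2 .
\end{equation}

Let $a$ be a boundary vertex, and label the endpoints so that $u$ is nearer than $v$ to $a$ in $\graph'$, for the lengths $|w^0_f|$. With $t=(t_u,t_v)^T=(G'_{ua},G'_{va})^T$, the resolvent identity gives
\begin{equation}\label{resolvent}
G_{aa}=G'_{aa}-2\omega_e\,t^TY^{-1}t .
\end{equation}
Define
\[\Pi_a=\frac{\delta t_u}{t_u},\qquad \Psi_a=\frac{\delta(t^TY^{-1}t)}{t_u^2},\qquad \Phi=\frac{\delta\det Y}{\det Y}.\]

\begin{lem}\label{tame}
The forms $\Pi_a,\Psi_a,\Phi$ are tame. For $\xi\in\kernel$ and $w$ near $w^0$,
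\begin{equation}\label{norming}
\|\xi\|_w=\max\bigl(\|\xi'\|_w,\ |H|_w,\ |\Phi(\xi)|_w,\ |\Psi_a(\xi)|_w\bigr).
\end{equation}
If $u$ is also the nearer endpoint for a boundary vertex $b$, then at $w^0$
\begin{equation}\label{compare}
\Psi_a-\Psi_b=-2r_vz^2\Delta^{-1}(\Pi_a-\Pi_b)+\text{a small form}.
\end{equation}
\end{lem}

\begin{proof}
The variations $\delta G'_{xy}$ are linear forms in $\xi'$ with coefficients in $\field'$, so they satisfy (T1). This covers $\Pi_a$. It also covers $\Psi_a$, since on $\kernel$ equation \eqref{resolvent} gives $\Psi_a=\delta G'_{aa}/(2\omega_et_u^2)$.

Let $n=t^T{\rm adj}(Y)\,t$, so that $t^TY^{-1}t=n/\det Y$. Then $n\in\field'[z^{-1}]$, and $n/t_u^2-r_v$ is small because $t_v/t_u$ is. So $n$ is a unit at active primes. The identity
\[\Phi=\bigl(\delta n-t_u^2\,\Psi_a\det Y\bigr)/n\]
now proves (T1) for $\Phi$.

By Lemma \ref{walks}, $\Pi_a$ and $\delta\rho$ are bounded near $w^0$, and $\delta t_v/t_u$ is small. Let $Y_0^{-1}$ denote the matrix \eqref{Yinv}, whose entries have absolute value at most $1$ for every $w$. Up to forms which are small at $w^0$, and hence nearby,
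\begin{align*}
\Phi&=\frac{z(r_uX_u+r_vX_v)-2H}{\Delta}+{\rm tr}(Y_0^{-1}\delta\rho),\\
\Psi_a&=\frac{zX_u+r_v^2z^3X_v-2r_vz^2H}{\Delta^2}-(Y_0^{-1}\delta\rho\,Y_0^{-1})_{uu}-\frac{2r_vz^2}{\Delta}\Pi_a .
\end{align*}
Since $|\Delta|_w=\max(1,|z|_w^2)$, these formulas give (T2) and \eqref{compare}.

To prove \eqref{norming}, discard small forms and forms dominated by $\max(\|\xi'\|_w,|H|_w)$. What remains of $(\Psi_a,\Phi)$ is
\[\bigl(zX_u,\ r_uzX_u+r_vzX_v\bigr)\quad(w_e<0),\qquad
\Bigl(\frac{X_v}{r_u^2z},\ -\frac{X_u}{r_vz}-\frac{X_v}{r_uz}\Bigr)\quad(w_e>0).\]
In each case this is an invertible constant matrix applied to the weighted coordinates $X_u,X_v$. So \eqref{norming} holds for $w_e\neq0$, and by continuity for $w_e=0$.
\end{proof}

Suppose $W\subset\kernel$ has dimension $r$, and $\phi_I$ is a wedge product of $r$ tame forms. For each prime $\pi$, the $\pi$-integral vectors of $W$ have a basis whose wedge product is $p_W$. By (T1), the denominator of $\phi_I(p_W)$ has no active prime factor. Thus
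\begin{equation}\label{quotient}
\phi_I(p_W)=f_1/f_2,\qquad f_1,f_2\in R,
\end{equation}
where the initial form of $f_2$ at $w^0$ is a monomial.

\begin{thm}\label{convex}
If $W\subset\kernel$, then $\nu_W$ is convex on $\mathbb R^N$ and $\hgt(W)\ge0$. If $\hgt(W)=0$, then $p_W$ may be chosen so that $\nu_W\equiv0$.
\end{thm}

\begin{proof}
On each closed orthant, $\nu_W$ is the maximum of finitely many linear functions with integer coefficients. By Lemma \ref{norms}(i) and \eqref{norming}, near $w^0$ it is the maximum of finitely many functions $\log|\phi_I(p_W)|_w$. By \eqref{quotient} these are convex near $w^0$. The points $w^0$ are dense in the coordinate hyperplanes. So the continuous piecewise linear function $\nu_W$ is convex across every face of codimension one, and is therefore convex.

It follows that $\nu_W(w)=\max_{n\in S}n\cdot w$ for a finite set $S\subset\mathbb Z^N$. Hence
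\[\hgt(W)=\max_{n\in S}n\cdot l-\min_{n\in S}n\cdot l\ge0 .\]
If equality holds, (A2) shows that $S$ is a single point $n$. Replace $p_W$ by $z^{-n}p_W$.
\end{proof}

\subsection{Rigidity}

For the rest of the section, suppose $W\subset\kernel$ has height zero and $\nu_W\equiv0$.

\begin{lem}\label{equal}
In the setting of \eqref{compare}, the restriction of $\Pi_a-\Pi_b$ to $W$ is small at every $w$ near $w^0$.
\end{lem}

\begin{proof}
By (T2), each quotient \eqref{quotient} has absolute value at most $1$ near $w^0$. Normalize the initial form of $f_2$ to be $1$. A monomial $z^n$ of $f_1$ with $n\cdot w^0=0$ then has $n\cdot w\le0$ for all nearby $w$, so $n=0$. Thus $\phi_I(p_W)$ is a constant plus a small term.

Among the forms in \eqref{norming}, choose $I$ for which this constant is nonzero. The dual basis $\xi_j$ of $W$ is orthonormal at all $w$ near $w^0$. By Cramer's rule, the value of any tame form on $\xi_j$ is a constant plus a small term. Let $c_1$ and $c_2$ be these constants for $\Psi_a-\Psi_b$ and $\Pi_a-\Pi_b$. By \eqref{compare},
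\[c_1(1-r_ur_vz_e^2)+2r_vz_e^2c_2\]
is small at $w^0$. Since $|z_e|_{w^0}=1$, this polynomial is zero, and $c_2=0$. So $(\Pi_a-\Pi_b)(\xi_j)$ is small near $w^0$ for each $j$.
\end{proof}

\begin{prop}\label{rigid}
A subspace $W\subset\kernel$ of height zero has dimension at most $d$.
\end{prop}

\begin{proof}
Write $w<0$ if all coordinates of $w$ are negative. For such $w$, the norm is the maximum norm in the coordinates $H_e$, $z_eX_{e,x}$. Since $\nu_W\equiv0$, the corresponding coordinates of $p_W$ contain no negative powers, and one of them has a nonzero constant term. By Cramer's rule, $W$ has a basis whose coordinates are regular at $z=0$, with linearly independent values there.

Let $\xi$ be a combination of these basis vectors with constant coefficients. Let $\bar\alpha_{e,x},\bar\beta_e$ be the values of \eqref{ab} at $z=0$. They determine the value of $\xi$ there. For a vertex $x$ and an edge $f=xy$, put
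\[\bar\alpha_x=\frac{\delta L_{xx}}{L_{xx}}\Big|_{z=0}=\frac{\sum_{e\sim x}\omega_e\bar\alpha_{e,x}}{\sum_{e\sim x}\omega_e},
\qquad \theta_f=\bar\beta_f-\frac{\bar\alpha_x+\bar\alpha_y}2 .\]
For a path $\gamma$, let $\theta(\gamma)=\sum_{f\in\gamma}\theta_f$. When $w<0$ we have $\|\xi\|_w\le1$, and a function regular at $0$ differs from its value there by a small term. A small constant is zero.

For $a\in\partial\graph$, the equation $\delta G_{aa}=0$ and \eqref{path} give $\bar\alpha_a=0$. Let $\gamma$ be any simple path joining boundary vertices $a\neq b$. It is the shortest such path for suitable $w<0$, so $\delta G_{ab}=0$ and \eqref{path} give
\begin{equation}\label{whole}
\theta(\gamma)=0 .
\end{equation}

Next suppose that an interior vertex $u$ of $\gamma$ has a neighbor $v$ not on $\gamma$. Apply Lemma \ref{equal} to $e=uv$. Take the other coordinates of $w^0$ to be negative, close to $0$ on $\gamma$, and close to $-1$ elsewhere. Then $u$ is the nearer endpoint for both $a$ and $b$, and the shortest paths to it are the two parts $\gamma[a,u]$ and $\gamma[u,b]$. Evaluate $\Pi_a-\Pi_b$ by \eqref{path} at a nearby $w<0$. The terms $\delta L'_{uu}/L'_{uu}$ cancel, leaving $\theta(\gamma[a,u])=\theta(\gamma[u,b])$. With \eqref{whole},
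\begin{equation}\label{half}
\theta(\gamma[a,u])=0 .
\end{equation}

Now let $f=xy$ be any edge. Among the simple paths through $f$ joining boundary vertices, choose $\gamma$ with the fewest edges. Say it runs from $a$ through $x$ and then $y$ to $b$. If $x\ne a$, minimality shows that $x$ has only one neighbor on $\gamma[a,x]$. Form a path $\gamma'$ by following $\gamma$ to $x$, stepping to the last neighbor of $x$ on $\gamma$, and continuing to $b$. Exactly two neighbors of $x$ lie on $\gamma'$. Since $\deg x\ge3$, \eqref{half} applies to $\gamma'$ and gives $\theta(\gamma[a,x])=0$. This is trivially true if $x=a$. Similarly $\theta(\gamma[y,b])=0$, so \eqref{whole} yields $\theta_f=0$.

Thus the $\bar\beta_f$ are determined by the $\bar\alpha_{e,x}$, and the latter vanish when $x\in\partial\graph$. The value of $\xi$ at $0$ is determined by the remaining $d$ numbers $\bar\alpha_{e,x}$, so $\dim W\le d$.
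\end{proof}

\begin{thm}\label{gap}
There is an $\epsilon>0$ such that every subspace $W\subset\kernel$ with $\hgt(W)\le\epsilon$ has dimension at most $d$.
\end{thm}

\begin{proof}
Let $\kernel_\epsilon$ be the sum of all subspaces of $\kernel$ with height at most $\epsilon$. It is the sum of at most $3N$ of them. Heights in $\kernel$ are nonnegative, so Lemma \ref{norms}(ii) gives $\hgt(\kernel_\epsilon)\le3N\epsilon$. The spaces $\kernel_\epsilon$ decrease with $\epsilon$, and so equal a fixed space $\kernel_0$ for all sufficiently small $\epsilon$. Then $\hgt(\kernel_0)=0$, and Proposition \ref{rigid} applies.
\end{proof}

\section{Uniqueness}

This section combines the preceding results, first for finite graphs and then for infinite ones.

\subsection{Finite graphs}

The recovery of the network itself is in the spirit of \cite{GS,KS,KN}. A proof is included to accommodate potentials and weights.

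\begin{lem}\label{shape}
Suppose two admissible networks have the same boundary vertices, and carry potentials with $\Lambda=\tilde\Lambda$. Then there is an isomorphism between them which fixes the boundary and preserves lengths and weights.
\end{lem}

\begin{proof}
On the line ${\rm Im}\,k=1$, \eqref{asym} shows that the two functions $G_\partial(T^0(\exp(ikl)))$ have a difference tending to zero. They are almost periodic, so they are equal.

Let $\mathcal D(z)=\det L(T^0(z))\prod_e\sh_e$. The poles of each block $L_e$ are simple with residues of rank one, and $L_e$ is bounded as $z_e\to0,\infty$. So $\mathcal D\in R$, with exponents in $\{-1,0,1\}^N$, and likewise $\mathcal DG_{aa}\in R$. The coefficient of $z^{-\sigma}$ in $\mathcal D$ is
\begin{equation}\label{corner}
\prod_e(-\sigma_e/2)\prod_v\kappa_v(\sigma)\ne0 .
\end{equation}
In Section \ref{wall}, the quadratic $z_e^2\det Y$ has initial form $-\Delta$, and $n$ is a unit at active primes. So by \eqref{resolvent}, $G_{aa}$ has two finite nonzero poles as a function of each $z_e$. Hence $\mathcal D$ is its reduced denominator.

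The two sets of lengths generate a free abelian subgroup of $\mathbb R$. Its group ring is a Laurent polynomial ring, flat over $R$ and $\tilde R$, so reduced fractions remain reduced in it. Therefore $\mathcal D$ and $\tilde{\mathcal D}$ agree up to a unit. Their Newton polytopes are parallelepipeds with edge vectors $2l_e$ and $2\tilde l_e$. The sets of lengths thus coincide. This identifies the edge sets, and makes $\mathcal D$ a constant multiple of $\tilde{\mathcal D}$.

Let $\mathcal D_S$ be the coefficient \eqref{corner} with $\sigma=-1$ exactly on $S$. The ratio $\mathcal D_\emptyset\mathcal D_{\{e,f\}}/(\mathcal D_{\{e\}}\mathcal D_{\{f\}})$ is $1$ if $e,f$ are disjoint. If they meet at $v$, it is
\[1-x_{v,e}x_{v,f},\qquad x_{v,e}=\frac{2\omega_e}{\kappa_v-2\omega_e},\quad \kappa_v=\sum_{f'\sim v}\omega_{f'} .\]
So the identification preserves adjacency of edges. By Whitney's theorem \cite{Whitney}, such a bijection between connected graphs with more than four vertices is induced by an isomorphism. The only smaller admissible graph is the star with three edges, where this is clear.

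At an interior vertex, the products $x_{v,e}x_{v,f}$ determine the $x_{v,e}$ up to a common sign. At most one of these numbers is negative, which fixes the sign. The weights are then determined up to a common factor. Finally, the edge at a boundary vertex $a$ is the only edge $e$ for which $G_{aa}$ becomes constant when $z_e=0$, and that constant is $1/\omega_e$. This matches the boundary vertices and fixes the factor.
\end{proof}

\begin{thm}\label{main}
Let $\graph,\tilde\graph$ be admissible networks with the same boundary vertices, carrying real integrable potentials $q,\tilde q$. Suppose $\Lambda(\lambda)=\tilde\Lambda(\lambda)$ for all $\lambda$ where both are defined. Then the networks are isomorphic as in Lemma \ref{shape}, and $\tilde M=gMg$ with $g$ diagonal, meromorphic, and equal to $1$ on the boundary. If $q$ is nonresonant, then $q=\tilde q$ almost everywhere.
\end{thm}

\begin{proof}
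The first two claims follow from Lemma \ref{shape}, Proposition \ref{dichotomy} and Theorem \ref{gap}. In particular,
\begin{equation}\label{scaled}
\tilde M_{uu}=g_u^2M_{uu},\qquad s_e=g_ug_v\tilde s_e\quad(e=uv).
\end{equation}
Assume $q$ is nonresonant, and fix $\lambda_0\in\mathbb C$. At most one edge $e_0$ has $s_{e_0}(\lambda_0)=0$. Call $v$ {\it good} if $g_v$ has neither a zero nor a pole at $\lambda_0$. Boundary vertices are good.

Suppose $u$ is good and is not an endpoint of $e_0$. Then $M_{uu}$ is regular at $\lambda_0$, and hence so is $\tilde M_{uu}$. By \eqref{residue}, no $\tilde s_e$ with $e\sim u$ vanishes at $\lambda_0$. By \eqref{scaled}, all neighbors of $u$ are good.

If $e_0=uv$ exists, it lies on a simple path joining boundary vertices. Moving inward from both ends of this path shows that $u$ and $v$ are good. The residue of the $\{u,v\}$ block of $M$ has rank one, so the same is true for $\tilde M$. By \eqref{scaled} and \eqref{residue}, the latter residue is, up to sign, a positive matrix of rank one with no zero entry, plus nonnegative diagonal contributions from the other edges. These contributions must vanish. So the neighbors of $u$ and $v$ are good too. By connectivity, every vertex is good.

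Since $\lambda_0$ was arbitrary, $s_e$ and $\tilde s_e$ have the same zeros. They are entire of order $1/2$, and their ratio tends to $1$ as $\lambda\to-\infty$, so they are equal. Then \eqref{scaled} gives $g=1$ and $\tilde M=M$.

At a zero of $s_e$, only the edge $e$ contributes to the residue \eqref{residue}. So $q$ and $\tilde q$ have the same Dirichlet eigenvalues on $e$, and their normalized eigenfunctions have the same squared initial derivatives. By Marchenko's uniqueness theorem \cite{Marchenko}, these data determine an integrable potential on an interval.
\end{proof}

\subsection{Infinite graphs}

Now let $\graph$ be an infinite, connected, locally finite graph without loops or multiple edges. Assume it has finite total length and finitely many cycles, and use the standard vertex conditions. Assume that all degrees are odd and at least $3$, that the lengths are rationally independent, and that every edge lies on a two-sided infinite simple path. The boundary of the metric completion is the set of ends, and functions in $H^1(\graph)$ extend continuously to it.

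For integrable $q\ge0$ and $\mu>0$, let
\[\mathcal Q(f_1,f_2)=\int_\graph f_1'f_2'+(q+\mu)f_1f_2 .\]
For a clopen subset $\Omega$ of the boundary, let $\psi_\Omega$ minimize $\mathcal Q$ among functions with boundary values $1_\Omega$. The Dirichlet to Neumann function is
\[\Lambda_{q+\mu}(1_\Omega,\Omega')=\mathcal Q(\psi_\Omega,f),\]
where $f\in H^1$ is any function with boundary values $1_{\Omega'}$. Taking $f$ to be a test function from \cite{Carlson} and integrating by parts recovers the definition given there.

\begin{thm}
Let $q,\tilde q\ge0$ be integrable on $\graph$, with $q$ nonresonant. If $\Lambda_{q+\mu}=\Lambda_{\tilde q+\mu}$ for all $\mu>0$, then $q=\tilde q$ almost everywhere.
\end{thm}

\begin{proof}
Choose a finite connected subgraph $\graph_0$ containing all cycles. The rest of $\graph$ consists of trees, each attached by one edge. The depth of a vertex is its combinatorial distance from $\graph_0$. A vertex $v$ of positive depth has at least two children $c$. Each determines a branch, consisting of the edge $vc$ and everything beyond it, with a clopen set of ends $\Omega_c$.

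Let $\psi$ be the minimizer on this branch with $\psi(v)=0$ and $\psi=1$ on $\Omega_c$, extended by zero. Put $h(v,c)=\psi'(v)$. Let $G$ now be the reproducing kernel of $\mathcal Q$ on the functions vanishing at the boundary. Both $h$ and $G$ are positive by the maximum principle. If $f$ vanishes on $\Omega_c$, then $\mathcal Q(\psi,f)=-h(v,c)f(v)$. Hence $\psi_{\Omega_c}=\psi+h(v,c)G(\cdot,v)$. For two branches with no common edge,
\begin{equation}\label{factor}
\Lambda_{q+\mu}(1_{\Omega_c},\Omega_{c'})=-h(v,c)\,h(v',c')\,G(v,v').
\end{equation}

Some branch is disjoint from all the branches at $v$, since the parent edge of $v$ lies on a two-sided infinite path. Comparing with it shows that $g_v=\tilde h(v,c)/h(v,c)$ does not depend on $c$. For any $v,v'$ of positive depth, including $v=v'$, there are branches to which \eqref{factor} applies. Thus
\begin{equation}\label{green}
G(v,v')=g_vg_{v'}\tilde G(v,v').
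\end{equation}
Restrict $G$ to a vertex $u$ and its neighbors, and invert. The row of $u$ in the inverse is the corresponding row of $-M(-\mu)$. So \eqref{scaled} holds at $\lambda=-\mu$ whenever $u$ has depth at least $2$.

Let $\psi_0,h_0$ be the analogues of $\psi,h$ with $q+\mu$ replaced by $0$. Taking $f=1-\psi_0$ on the branch gives
\[h=h_0-\int(q+\mu)\psi(1-\psi_0).\]
Also $h_0=\int(\psi_0')^2$ is at least the reciprocal of the total length of the branch. Therefore $g_v\to1$ as the depth increases. Along any outward ray $e_1,e_2,\dots$ from $v$, \eqref{scaled} now gives
\[g_v=\prod_{j\ge1}(s_{e_j}/\tilde s_{e_j})^{(-1)^{j-1}}.\]
For $\lambda$ in a bounded set, $s_e=l_e\bigl(1+O(l_e^2+l_e\int_eq)\bigr)$. So the product continues $g_v$ and \eqref{scaled} meromorphically to $\mathbb C$. At any $\lambda_0$, all but finitely many vertices of positive depth are good.

If some such vertex is not good, take one of greatest depth. Its children are good, and one of them is not an endpoint of $e_0$. As in Theorem \ref{main}, the neighbors of that child are good, a contradiction. The end of that proof now gives $g=1$, and $q=\tilde q$ on all edges beyond depth $2$.

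The vertices of depth at most $2$ span an admissible network $\graph_2$, whose boundary consists of the vertices of depth $2$. The inverse of $G|_{\partial\graph_2}$ is the Dirichlet to Neumann map of $\graph_2$ at $\lambda=-\mu$, plus a diagonal matrix determined by the potential beyond depth $2$. By \eqref{green} and analytic continuation, $q$ and $\tilde q$ have the same Dirichlet to Neumann map on $\graph_2$. Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
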